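\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{bm}
\usepackage{booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\renewcommand{\vec}[1]{\bm{#1}}

\title{Optimal Online Nash Welfare Maximization\\ With and Without Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the online allocation of divisible items to $N$ agents with additive utilities, with the goal of maximizing the Nash welfare.
Huang, Li, Shu, and Wei (2023) measured the difficulty of an instance by the largest ratio $\mu^*$ between two agents' utilities in the optimal allocation, and by the largest ratio $\lambda^*$ between two agents' utilities for the set of all items.
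As a function of $\mu^*$ alone, they placed the optimal competitive ratio between $\log^{1-o(1)}\mu^*$ and $\log^{2+o(1)}\mu^*$.
We show that the optimal ratio is $\Theta(\min\{N,\log 2\mu^*,\log 2\lambda^*N\})$ over the whole range of the three parameters.
One deterministic algorithm attains it knowing nothing but $N$, while the lower bound holds even if bounds on $\mu^*$ and $\lambda^*$ are announced in advance.
In the model of Banerjee, Gkatzelis, Gorokh, and Jin (2022) with exact predictions, we also find the leading constant: the optimal ratio is $\frac1e\ln N\pm O(\log\log N)$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Imagine that you coordinate a community garden.
The crops ripen at irregular times and spoil quickly, so every basket must be divided among the member households on the day it is picked.
The households have different tastes, and you want the season as a whole to be both efficient and fair.
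A standard way to combine these goals is to maximize the \emph{Nash welfare}, the geometric mean of the households' utilities.
If the whole harvest were known, this would be a convex program~\cite{EG59}.
The trouble is that the right division of today's basket depends on tomorrow's.

\begin{example}
Today's basket is worth $100$ to Ann and $1$ to Ben.
If the only other basket of the season is worth $1$ to Ben and nothing to Ann, then the optimal allocation gives all of today's basket to Ann.
If it is instead worth $100$ to Ann and nothing to Ben, then the optimal allocation gives all of today's basket to Ben.
\end{example}

In the general problem, $T$ divisible items arrive one at a time and must be divided among $N$ agents on arrival.
Banerjee, Gkatzelis, Gorokh, and Jin~\cite{BGGJ22} showed that every online algorithm loses a factor $\Omega(N)$ in the worst case.
They also showed that $O(\log N)$ is achievable given each agent's \emph{monopolist utility}, its utility for the set of all items.

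Huang, Li, Shu, and Wei~\cite{HLSW23} asked what can be done without such predictions.
They introduced the \emph{balance ratio} $\lambda^*$, which compares the agents' monopolist utilities, and the \emph{impartiality ratio} $\mu^*$, which compares their utilities in the optimal allocation.
They gave one algorithm with competitive ratio $O(\log(\lambda^*N)(\log\log\lambda^*)^2)$ and another with ratio $O(\log^2\mu^*(\log\log\mu^*)^2)$.
Their lower bounds are $\log^{1-o(1)}(\lambda^*N)$ and $\log^{1-o(1)}\mu^*$, and they left the gap as an open problem.
Three separate losses make up this gap.
Rounding general values to binary ones costs a factor $\log\mu^*$, guessing the unknown parameter costs doubly logarithmic factors, and the lower bounds themselves fall short of a full logarithm.

\subsection{Our Contribution}

We remove all three losses.
Our main result is a deterministic algorithm, Window Greedy, which receives no predictions and no bounds on $\lambda^*$, $\mu^*$, or $T$.
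Its competitive ratio is
\[
    O\big(\min\{N,\ \log 2\mu^*,\ \log 2\lambda^*N\}\big)~.
\]
We prove a matching lower bound for every combination of the three parameters, even against algorithms that are told the bounds.
Thus, not knowing the parameters costs only a constant factor.

The upper bound comes from a stronger statement (Theorem~\ref{thm:main}).
The ratio is $O(1+\Delta^*)$, where $\Delta^*$ is the \emph{average} distance of the logarithms of the optimal utilities from their median.
A few agents with extreme utilities can make $\mu^*$ and $\lambda^*$ huge while barely changing $\Delta^*$.
Given predictions of unknown quality, the same algorithm has a ratio that is $O(\log 2N)$ plus a constant times the average logarithmic prediction error.

Our second result determines the leading constant in the model with predictions.
With exact predictions, the optimal ratio is $\frac1e\ln N\pm O(\log\log N)$.
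To our knowledge, even the order of growth was previously known only up to a doubly logarithmic factor~\cite{BGGJ22,HLSW25}.
More generally, suppose that the predictions are known to be too high by at most a factor $\alpha$ and too low by at most a factor $\beta$.
Then the optimal ratio is $(\frac1e+o(1))\ln(\alpha\beta N)$ as $N\to\infty$, provided that $\ln(\alpha\beta)=o(N)$.

Table~\ref{tab:summary} compares these results with the earlier bounds.

\begin{table}[t]
    \centering
    \caption{Summary of results, omitting the trivial bound of $N$. The earlier bounds in the first two rows are from~\cite{HLSW23}, and those in the last row are from~\cite{BGGJ22,HLSW25}.}
    \label{tab:summary}
    \small
    \begin{tabular}{llll}
        \toprule
        & Earlier Algorithm & Earlier Lower Bound & This Paper \\
        \midrule
        $\mu^*$-Impartial & $\min\{\log^{2+o(1)}\mu^*,\ \log^{1+o(1)}\mu^*N\}$ & $\log^{1-o(1)}\mu^*$ & $\Theta(\log 2\mu^*)$ \\
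        $\lambda^*$-Balanced & $O(\log(\lambda^*N)(\log\log\lambda^*)^2)$ & $\log^{1-o(1)}\lambda^*N$ & $\Theta(\log 2\lambda^*N)$ \\
        Exact Predictions & $O(\log N)$ & $\log^{1-o(1)}N$ & $(\frac1e+o(1))\ln N$ \\
        \bottomrule
    \end{tabular}
\end{table}

\subsection{Other Related Works}

Barman, Khan, and Maiti~\cite{BKM22} studied online $p$-mean welfare with unit monopolist utilities, where Nash welfare is the case $p=0$.
Huang, Lee, Shu, and Wang~\cite{HLSW25} determined the optimal ratios for all $p\le1$ up to lower-order factors.
Both papers bound the number of agents who are badly served, and so does our main proof.
Azar, Buchbinder, and Jain~\cite{ABJ10} obtained logarithmic guarantees when each agent's values lie in a bounded range.
Devanur and Jain~\cite{DJ12} gave primal-dual algorithms for sums of concave functions of the utilities.
Yang, Liao, Gao, and Kroer~\cite{YLGK24} studied algorithms with guarantees for both stochastic and adversarial inputs.

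Triangular hard instances go back to Karp, Vazirani, and Vazirani~\cite{KVV90}.
For unrestricted instances of our problem they yield the lower bound $(N!)^{1/N}$; see, e.g.,~\cite{YLGK24}.
Banerjee, Deo-Campo Vuong, and Kleinberg~\cite{BDK26} showed that water-filling is minimax optimal for a large class of objectives, including Nash welfare, when all values are $0$ or $1$.
For such values, an $O(\log 2\mu^*)$ bound was already proved in~\cite{HLSW23}.

\section{Preliminaries}
\label{sec:prelim}

We write $\ln$ for the natural logarithm and $\log$ for the logarithm to base $2$.

\subsection{Nash Welfare Maximization}

Item $t\in\{1,\dots,T\}$ has supply $s_t>0$, and each unit of it is worth $v_{it}\ge0$ to agent $i\in\{1,\dots,N\}$.
An allocation is a vector $\vec x=(x_{it})\ge0$ with $\sum_i x_{it}\le s_t$ for every $t$.
It gives agent $i$ utility $u_i=\sum_t v_{it}x_{it}$, and its \emph{Nash welfare} is $(\prod_i u_i)^{1/N}$.
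The monopolist utility of agent $i$ is $V_i=\sum_t s_tv_{it}$.
We assume that every $V_i$ is positive, since otherwise all allocations have zero Nash welfare.

Fix an optimal allocation $\vec x^*$.
Its utility vector $\vec u^*$ is positive, and does not depend on the choice of $\vec x^*$ because $\sum_i\ln u_i$ is strictly concave.
Multiplying all values of one agent by a positive number multiplies the Nash welfare of all allocations by a common factor.
We refer to this as \emph{scale invariance}.
We also use the following form of the well-known proportionality property.

\begin{lemma}
    \label{lem:proportional}
    Let $Q$ be a set of items such that at most $m$ agents have a positive value for some item in $Q$.
    Then $u_i^*\ge\frac1m\sum_{t\in Q}s_tv_{it}$ for every agent $i$.
    In particular, $u_i^*\ge V_i/N$.
\end{lemma}

\begin{proof}
    For each $t\in Q$, multiply all amounts $x^*_{jt}$ by $1-\varepsilon$, and give an extra $\varepsilon s_t$ units to agent $i$.
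    This is feasible for $0\le\varepsilon\le1$.
    By optimality, the derivative of $\sum_j\ln u_j$ at $\varepsilon=0$ is not positive, that is:
    \[
        \frac{\sum_{t\in Q}s_tv_{it}}{u_i^*}\le\sum_{j=1}^N\frac{\sum_{t\in Q}v_{jt}x^*_{jt}}{u_j^*}~.
    \]
    The sum over $j$ has at most $m$ nonzero terms, each at most $1$.
\end{proof}

\subsection{Online Algorithms}

An online algorithm knows $N$.
It learns $s_t$ and $(v_{it})_i$ when item $t$ arrives, and must fix $(x_{it})_i$ before seeing the next item.
It is \emph{$\Gamma$-competitive} on a class of instances if, on each of them, the optimal Nash welfare is at most $\Gamma$ times the algorithm's expected Nash welfare.

As observed in~\cite{BGGJ22,HLSW23}, randomization does not help.
Allocating the expected amounts of a randomized algorithm is a deterministic online algorithm, and it is at least as good because Nash welfare is concave.
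In the lower bounds we may therefore build the instance adaptively against a deterministic algorithm.

In the model with \emph{predictions}, the algorithm is also given numbers $\tilde V_1,\dots,\tilde V_N>0$ at the start.
They are \emph{$(\alpha,\beta)$-approximate}, for $\alpha,\beta\ge1$, if $V_i/\beta\le\tilde V_i\le\alpha V_i$ for every $i$.
They are \emph{exact} if $\alpha=\beta=1$.

\subsection{Balance, Impartiality, and Dispersion}

\begin{definition}[\cite{HLSW23}]
    The \emph{balance ratio} and the \emph{impartiality ratio} of an instance are:
    \[
        \lambda^*=\frac{\max_iV_i}{\min_iV_i}~,\qquad \mu^*=\frac{\max_iu_i^*}{\min_iu_i^*}~.
    \]
    The instance is \emph{$\lambda$-balanced} if $\lambda^*\le\lambda$, and \emph{$\mu$-impartial} if $\mu^*\le\mu$.
\end{definition}

Both ratios are determined by two extreme agents.
Our algorithm is governed by an average.

\begin{definition}
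    The \emph{dispersion} of a positive vector $\vec u$ is:
    \[
        \Delta(\vec u)=\min_{c>0}~\frac1N\sum_{i=1}^N\Big|\ln\frac{u_i}{c}\Big|~.
    \]
    The minimum is attained at a median of $\vec u$.
    The dispersion of an instance is $\Delta^*=\Delta(\vec u^*)$.
\end{definition}

\begin{lemma}
    \label{lem:dispersion}
    Every instance satisfies $\Delta^*\le\ln\mu^*$ and $\Delta^*\le\ln(\lambda^*\min\{N,T\})$.
\end{lemma}

\begin{proof}
    For the first bound, take $c=\min_iu_i^*$.
    For the second, note that no agent receives utility more than $\max_iV_i$, and no item generates total utility more than $\max_iV_i$.
    Hence, every allocation satisfies:
    \begin{equation}
        \label{eqn:total-utility}
        \sum_{i=1}^Nu_i\le\min\{N,T\}\cdot\max_iV_i~.
    \end{equation}
    Take $c=\min_iV_i/N$, which is at most every $u_i^*$ by Lemma~\ref{lem:proportional}.
    By concavity of the logarithm:
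    \[
        \Delta^*\le\frac1N\sum_{i=1}^N\ln\frac{u_i^*}{c}\le\ln\frac{\sum_iu_i^*}{Nc}\le\ln\big(\lambda^*\min\{N,T\}\big)~.\qedhere
    \]
\end{proof}

\section{Instances Without Predictions}
\label{sec:window}

Section~\ref{sec:algorithm} presents Window Greedy and its guarantee.
Section~\ref{sec:charging} compares the algorithm with a benchmark inside one range of utilities.
Section~\ref{sec:tail} uses this comparison to bound the number of badly served agents, and Section~\ref{sec:main-proof} completes the proof.

\subsection{The Window Greedy Algorithm}
\label{sec:algorithm}

The \emph{level} of an agent whose current utility is $w>0$ is $\lfloor\log w\rfloor$.
An agent with zero utility has no level.
Throughout this section, an \emph{interval} $I$ is a finite nonempty set of consecutive integers, and $|I|$ is its number of elements.

The algorithm spreads half of each item evenly, and cuts the other half into $N$ equal \emph{slices}.
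For each slice, every ordered pair of agents proposes a sequence of intervals of levels, called \emph{windows}.
They are centered at the level of the first agent.
Their radii start at one plus the distance between the two agents' levels and keep doubling, while their weights keep halving.
Each window gives a fraction of the slice, equal to its weight, to the agent inside it who has the highest value relative to its current utility (rounded down to a power of two).
See Algorithm~\ref{alg:window}.

\begin{algorithm}[t]
    \caption{\textbf{Window Greedy}}
    \label{alg:window}
    \For{\textnormal{each item $t$}}{
        Give $\frac{s_t}{2N}$ units to every agent, and cut the rest into $N$ slices of $\frac{s_t}{2N}$ units.

        \For{\textnormal{each slice in turn}}{
            Let $\ell_i$ be the level of agent $i$ at the start of this slice.

            \For{\textnormal{each ordered pair $(j,k)$ of agents with levels (allowing $j=k$), and each $h=0,1,2,\dots$}}{
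                Form the window
                \[
                    W_{jkh}=\big\{y\in\mathbb Z:\ |y-\ell_j|\le2^h(1+|\ell_j-\ell_k|)\big\}
                    \quad\text{of weight}\quad\frac{2^{-h-1}}{N^2}~.
                \]

                Among the agents $i$ with $\ell_i\in W_{jkh}$, choose one with the highest \emph{bid} $v_{it}/2^{\ell_i}$, breaking ties by index.

                Give this agent a fraction of the slice equal to the window's weight.
            }
        }
    }
\end{algorithm}

The weights sum to at most $1$, so the allocation is feasible.
Once $2^h$ exceeds the difference between the highest and lowest levels, all further windows choose the same agent.
Their weights can be added in one step, so the algorithm runs in polynomial time.

\begin{theorem}
    \label{thm:main}
    Let $\vec u$ be the utilities of Algorithm~\ref{alg:window}, and let $\tilde{\vec x}$ be any allocation with positive utilities $\tilde{\vec u}$.
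    Then:
    \[
        \bigg(\prod_{i=1}^N\frac{\tilde u_i}{u_i}\bigg)^{1/N}=O\big(\min\{N,\ 1+\Delta(\tilde{\vec u})\}\big)~.
    \]
    In particular, Algorithm~\ref{alg:window} is $O(\min\{N,1+\Delta^*\})$-competitive.
\end{theorem}

Lemma~\ref{lem:dispersion} turns this into the bound announced in the introduction.

\begin{corollary}
    \label{cor:main}
    Algorithm~\ref{alg:window} is $O\big(\min\{N,\ \log2\mu^*,\ \log(2\lambda^*\min\{N,T\})\}\big)$-competitive.
\end{corollary}

It is helpful to compare the algorithm with its predecessors.
The even split of one half is from Set-Aside Greedy~\cite{BGGJ22}.
Charging the benchmark to the greedy increase in log-utilities is also the basis of the analyses in~\cite{BGGJ22,HLSW23,HLSW25}.
That argument loses a factor equal to the number of levels that the agents climb.
The earlier algorithms limit this number by giving each agent an anticipated utility of order $1/N$ of its monopolist utility or less, which puts $\log N$ in the ratio.
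A window limits it directly, but we must know where to put the window and how wide to make it.
Guessing the width from a fixed distribution, as~\cite{HLSW23} does for $\lambda^*$ and $\mu^*$, gives the right guess only a vanishing share of the supply.
Here the agents choose the windows themselves.
If many agents are badly served, then their levels stop rising, and the first ones to stop keep proposing windows that serve the later ones.

\subsection{Charging Within a Range of Levels}
\label{sec:charging}

Fix the benchmark $\tilde{\vec x}$, and index all slices by $\tau$ in chronological order.
For a slice $\tau$ of item $t$, write:
\[
    s_\tau=\frac{s_t}{2N}~,\qquad v_{i\tau}=v_{it}~,\qquad\tilde x_{i\tau}=\frac{\tilde x_{it}}{N}~.
\]
Then $\sum_i\tilde x_{i\tau}\le2s_\tau$ and $\sum_\tau v_{i\tau}\tilde x_{i\tau}=\tilde u_i$.
Let $\ell_{i\tau}$ be the level of agent $i$ at the start of slice $\tau$, and let $z_{i\tau}$ be the amount of the slice that the algorithm gives to $i$.

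At the start of slice $\tau$, agent $i$ already has utility at least $v_{i\tau}s_\tau$ from the even split of the same item.
In particular, it has a level whenever $v_{i\tau}>0$.
We can therefore break down its benchmark utility according to its level in the algorithm's run:
\begin{equation}
    \label{eqn:breakdown}
    \tilde u_i(y)=\sum_{\tau:\ \ell_{i\tau}=y}v_{i\tau}\tilde x_{i\tau}~,\qquad\sum_{y\in\mathbb Z}\tilde u_i(y)=\tilde u_i~.
\end{equation}

\begin{lemma}
    \label{lem:budget}
    For every agent $i$ and level $y$, we have $\sum_{\tau:\,\ell_{i\tau}=y}v_{i\tau}z_{i\tau}\le3\cdot2^y$.
\end{lemma}

\begin{proof}
    The agent's utility is at least $2^y$ at the start of the first such slice, and less than $2^{y+1}$ at the start of the last one.
    The last slice $\tau$ adds at most $v_{i\tau}s_\tau$, so it at most doubles the utility.
    The total gain is thus less than $2^{y+2}-2^y$.
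\end{proof}

\begin{lemma}
    \label{lem:charging}
    Let $I\subseteq J$ be intervals and let $\sigma>0$.
    Let $B$ be a set of agents, each with a designated level $y_i\in I$.
    Call a slice $\tau$ \emph{relevant} if $\ell_{i\tau}=y_i$ for some $i\in B$.
    Suppose that in every relevant slice, the windows $W$ with $I\subseteq W\subseteq J$ have total weight at least $\sigma$.
    Then:
    \[
        \sum_{i\in B}\frac{\tilde u_i(y_i)}{2^{y_i}}\le\frac{6N|J|}{\sigma}~.
    \]
\end{lemma}

\begin{proof}
    Consider a relevant slice $\tau$.
    Let $p_\tau$ be the highest bid among the agents $i\in B$ with $\ell_{i\tau}=y_i$.
    These agents lie in every window $W$ with $I\subseteq W\subseteq J$.
    Hence, each such window chooses an agent whose level is in $J$ and whose bid is at least $p_\tau$.
    Using $\sum_i\tilde x_{i\tau}\le2s_\tau$, we get:
    \[
        \sum_{i:\ \ell_{i\tau}\in J}\frac{v_{i\tau}z_{i\tau}}{2^{\ell_{i\tau}}}
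        \ge\sigma s_\tau p_\tau
        \ge\frac\sigma2\sum_{i\in B:\ \ell_{i\tau}=y_i}\frac{v_{i\tau}\tilde x_{i\tau}}{2^{y_i}}~.
    \]
    Now sum over the relevant slices.
    The right-hand side becomes $\frac\sigma2\sum_{i\in B}\tilde u_i(y_i)/2^{y_i}$.
    By Lemma~\ref{lem:budget}, each agent and each level in $J$ together contribute at most $3$ to the left-hand side, for a total of at most $3N|J|$.
\end{proof}

\subsection{Few Agents Are Badly Served}
\label{sec:tail}

To apply Lemma~\ref{lem:charging}, we need an interval that holds many agents, and in which a typical pair of them is far enough apart to propose a window covering all of it.
We find one by maximizing a weighted density, a device familiar from non-concentration arguments in harmonic analysis.

\begin{lemma}
    \label{lem:interval}
    Let $S$ be a nonempty set of agents, and let $(y_i)_{i\in S}$ be integers lying in an interval with at most $L$ elements.
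    There is an interval $I_0$ with the following properties, where $d=|I_0|$, $G=\{i\in S:y_i\in I_0\}$, and $m=|G|$.
    \begin{enumerate}
        \item[(a)] $m^3/d\ge|S|^3/L$.
        \item[(b)] Every $A\subseteq G$ with $|A|\ge m/2$ satisfies $\sum_{j,k\in A}(1+|y_j-y_k|)\ge m^2d/2^{10}$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Choose $I_0$ to maximize $|\{i\in S:y_i\in I\}|^3/|I|$ over all intervals $I$.
    The maximum exists because it suffices to consider intervals whose endpoints are among the $y_i$.
    Comparing with an interval that contains all the $y_i$ gives (a).

    By maximality, an interval with at most $d/64$ elements contains $y_i$ for at most $m/4$ agents $i\in S$.
    For a fixed $j\in A$, the integers $y$ with $1+|y_j-y|\le d/128$ form such an interval, if there are any.
    Therefore, at least $|A|-m/4\ge m/4$ agents $k\in A$ satisfy $1+|y_j-y_k|>d/128$.
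    Summing over $j\in A$ gives at least $\frac m2\cdot\frac m4\cdot\frac d{128}$, which is (b).
\end{proof}

The next lemma is the core of the analysis.

\begin{lemma}
    \label{lem:tail}
    There is an absolute constant $C$ for which the following holds for all $\rho\ge1$ and $\Lambda>0$.
    Let $S$ be a set of agents whose benchmark utilities are within a factor $\rho$ of each other, and suppose that $u_i\le\tilde u_i/\Lambda$ for every $i\in S$.
    Then:
    \[
        \Big(\frac{|S|}{N}\Big)^3\le\frac{C\,(2+\log\rho)}{\Lambda}~.
    \]
\end{lemma}

\begin{proof}
    Assume that $S$ is nonempty, and let $L=2+\log\rho$.
    The level of an agent $i\in S$ never exceeds
    \[
        \bar y_i=\big\lfloor\log(\tilde u_i/\Lambda)\big\rfloor~,
    \]
    and these integers lie in an interval with at most $L$ elements.

    \medskip\noindent\emph{Step 1: Choosing a level for each agent.}
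    Let $\kappa_g=\frac1{(g+1)(g+2)}$ for integers $g\ge0$, so that $\sum_g\kappa_g=1$.
    By Eqn.~\eqref{eqn:breakdown}, each $i\in S$ has an integer $g_i\ge0$ with $\tilde u_i(\bar y_i-g_i)\ge\kappa_{g_i}\tilde u_i$.
    By the same averaging argument, there is a $g$ for which $S'=\{i\in S:g_i=g\}$ has at least $\kappa_g|S|$ members.
    Fix this $g$, and let $y_i=\bar y_i-g$ for $i\in S'$.
    Since $\tilde u_i\ge\Lambda2^{\bar y_i}$, we have:
    \begin{equation}
        \label{eqn:large-loss}
        \frac{\tilde u_i(y_i)}{2^{y_i}}\ge\kappa_g2^g\Lambda\qquad\text{for all }i\in S'~.
    \end{equation}
    In particular, agent $i$ is at level $y_i$ at the start of some slice.
    Let $\tau_i$ be the first such slice.
    Levels never decrease, so:
    \begin{equation}
        \label{eqn:stuck}
        y_i\le\ell_{i\tau}\le y_i+g\qquad\text{for all }\tau\ge\tau_i~.
    \end{equation}

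    \medskip\noindent\emph{Step 2: Choosing the early and late agents.}
    Apply Lemma~\ref{lem:interval} to $(y_i)_{i\in S'}$ to get $I_0$, $d$, $G$, and $m$.
    Sort $G$ by $\tau_i$.
    Let $A$ consist of its first $\lceil m/2\rceil$ agents and $B$ of its last $\lceil m/2\rceil$ agents; they share one agent if $m$ is odd.
    Then $\tau_j\le\tau_i$ for all $j\in A$ and $i\in B$.

    Let $I$ be $I_0$ extended upward by $g$ levels, and let $D=|I|=d+g\le d(1+g)$.
    Let $J$ be $I$ extended by $2D$ levels in both directions, so that $|J|=5D$.

    \medskip\noindent\emph{Step 3: The early agents propose windows for the late ones.}
    Consider a slice $\tau$ with $\ell_{i\tau}=y_i$ for some $i\in B$, and write $\ell_j$ for $\ell_{j\tau}$.
    Every $j\in A$ has $\tau_j\le\tau_i\le\tau$, so Eqn.~\eqref{eqn:stuck} applies to it and $\ell_j\in I$.

    For $j,k\in A$, we thus have $1+|\ell_j-\ell_k|\le D$.
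    Hence, there is an integer $h\ge0$ with:
    \[
        D\le2^h(1+|\ell_j-\ell_k|)<2D~.
    \]
    The corresponding window satisfies $I\subseteq W_{jkh}\subseteq J$, and its weight is at least $\frac{1+|\ell_j-\ell_k|}{4DN^2}$.
    Eqn.~\eqref{eqn:stuck} also gives:
    \[
        1+|y_j-y_k|\le1+|\ell_j-\ell_k|+g\le(1+g)(1+|\ell_j-\ell_k|)~.
    \]
    By Lemma~\ref{lem:interval}(b), the total weight of these windows over all $j,k\in A$ is at least:
    \[
        \frac{1}{4DN^2}\cdot\frac{m^2d}{2^{10}(1+g)}\ge\frac{m^2}{2^{12}(1+g)^2N^2}=:\sigma~.
    \]

    \medskip\noindent\emph{Step 4: Charging.}
    We may now apply Lemma~\ref{lem:charging} to $B$.
    Together with Eqn.~\eqref{eqn:large-loss}, it gives:
    \[
        \frac m2\cdot\kappa_g2^g\Lambda\le\frac{6N\cdot5D}{\sigma}\le\frac{30\cdot2^{12}(1+g)^3\,dN^3}{m^2}~.
    \]
    Lemma~\ref{lem:interval}(a) gives $m^3/d\ge\kappa_g^3|S|^3/L$.
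    Combining the two inequalities:
    \[
        \Big(\frac{|S|}N\Big)^3\le2^{18}\cdot\frac{(1+g)^3}{\kappa_g^4\,2^g}\cdot\frac L\Lambda~.
    \]
    The lemma follows with $C=2^{18}\sup_{g\ge0}(g+1)^7(g+2)^4\,2^{-g}$, which is finite.
\end{proof}

\subsection{Bounding the Competitive Ratio}
\label{sec:main-proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    The even split ensures $u_i\ge V_i/(2N)\ge\tilde u_i/(2N)$ for every agent, so the ratio is at most $2N$.

    Next, let $R=1+\Delta(\tilde{\vec u})$, and let $c$ attain the minimum in the definition of $\Delta(\tilde{\vec u})$.
    Fix $\theta\ge0$ and put $r=e^{\theta/4}\ge1$.
    By Markov's inequality, at most $N/r$ agents have $|\ln(\tilde u_i/c)|>rR$.
    The benchmark utilities of the other agents are within a factor $\rho=e^{2rR}$ of each other, and $2+\log\rho\le5rR$.
    Lemma~\ref{lem:tail} with $\Lambda=5CRr^4$ shows that at most $N/r$ of them have $\tilde u_i/u_i\ge5CRr^4$.

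    Thus, for every $\theta\ge0$, at most a $2e^{-\theta/4}$ fraction of all agents have $\ln\frac{\tilde u_i}{5CR\,u_i}\ge\theta$.
    Integrating over $\theta$:
    \[
        \frac1N\sum_{i=1}^N\ln\frac{\tilde u_i}{5CR\,u_i}\le\int_0^\infty2e^{-\theta/4}\,\mathrm d\theta=8~.
    \]
    The ratio of Nash welfares is therefore at most $5e^8CR$.
\end{proof}

\section{Instances With Predictions}
\label{sec:predictions}

Section~\ref{sec:unknown-error} applies Window Greedy to predictions of unknown quality.
Section~\ref{sec:known-error} gives a different algorithm, with the optimal leading constant, for predictions whose error bounds are known.

\subsection{Predictions with Unknown Errors}
\label{sec:unknown-error}

\begin{corollary}
    \label{cor:predictions}
    Given arbitrary predictions, run Algorithm~\ref{alg:window} on the values $v_{it}/\tilde V_i$.
    The competitive ratio is:
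    \[
        O\bigg(\log\big(2\min\{N,T\}\big)+\frac1N\sum_{i=1}^N\Big|\ln\frac{\tilde V_i}{V_i}\Big|\bigg)~.
    \]
\end{corollary}

\begin{proof}
    By scale invariance, $(u_i^*/V_i)_i$ is the optimal utility vector of a $1$-balanced instance.
    Its dispersion is at most $\ln\min\{N,T\}$ by Lemma~\ref{lem:dispersion}.
    The instance given to the algorithm has optimal utilities $u_i^*/\tilde V_i$.
    By the triangle inequality, its dispersion is larger by at most $\frac1N\sum_i|\ln(\tilde V_i/V_i)|$.
    The claim follows from Theorem~\ref{thm:main}.
\end{proof}

For $(\alpha,\beta)$-approximate predictions, this is $O(\log2\alpha\beta N)$ with no knowledge of $\alpha$ or $\beta$.
The corresponding earlier bounds are $O(\alpha\log2\beta N)$~\cite{BGGJ22} and $\log^{1+o(1)}(\alpha\beta N)$~\cite{HLSW23}.

\subsection{Predictions with Known Error Bounds}
\label{sec:known-error}

Suppose now that the predictions are $(\alpha,\beta)$-approximate for known $\alpha$ and $\beta$, and let $\lambda=\alpha\beta$.
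After dividing the values of agent $i$ by $\beta\tilde V_i$, we may assume that $1/\lambda\le V_i\le1$ for every $i$.
Let $K=N$, or $K=\min\{N,T\}$ if $T$ is known.
Define:
\[
    \varepsilon=\frac1{2+\ln\lambda K}~,\qquad b=\frac{\varepsilon}{\lambda N}~,\qquad U=\frac K{\varepsilon N}~,\qquad
    \phi(w)=\ln\Big(1+\frac Uw\Big)~,\qquad F(w)=-\ln\phi(w)~.
\]

Algorithm~\ref{alg:loglog} follows the plan of Set-Aside Greedy~\cite{BGGJ22}, but sets aside only an $\varepsilon$ fraction and is greedy for $F$ rather than for the logarithm.
Running greedy on a modified concave function is in the spirit of~\cite{DJ12}.
The point of this particular $F$ is that the terms $\ln\phi(w_i)$ will appear on both sides of the main inequality and cancel.

\begin{algorithm}[t]
    \caption{\textbf{Log-Log Greedy} (for predictions with known error bounds)}
    \label{alg:loglog}
    Let $w_{i0}=b$ for every agent $i$.

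    \For{\textnormal{each item $t$}}{
        Choose $z_{it}\ge0$ with $\sum_iz_{it}\le(1-\varepsilon)s_t$ to maximize $\sum_iF(w_{i,t-1}+v_{it}z_{it})$.

        Give $\varepsilon s_t/N+z_{it}$ units to each agent $i$, and let $w_{it}=w_{i,t-1}+v_{it}z_{it}$.
    }
\end{algorithm}

\begin{theorem}
    \label{thm:loglog}
    The competitive ratio of Algorithm~\ref{alg:loglog} is at most:
    \[
        \frac{1+\varepsilon}{e(1-\varepsilon)}\ln\Big(1+\frac{\lambda K}{\varepsilon^2}\Big)=\frac1e\ln\lambda K+O\big(\ln(2+\ln\lambda K)\big)~.
    \]
\end{theorem}

\begin{proof}
    We have:
    \[
        F'(w)=\frac1{(1+w/U)\cdot w\,\phi(w)}>0~.
    \]
    The function $w\phi(w)$ is increasing, because its derivative is $\ln(1+\frac Uw)-\frac U{w+U}\ge0$.
    Hence, $F'$ is decreasing and $F$ is concave.

    Write $w_i=w_{iT}$.
    The even split gives agent $i$ utility $\varepsilon V_i/N\ge b$, so $u_i\ge w_i$.
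    Eqn.~\eqref{eqn:total-utility} then gives $\sum_iw_i\le K=\varepsilon NU$.

    For each item $t$, the vector $((1-\varepsilon)x_{it}^*)_i$ is a feasible choice in the greedy step.
    Therefore:
    \begin{align*}
        \sum_i\big(F(w_{it})-F(w_{i,t-1})\big)
        &\ge\sum_iF'(w_{it})v_{it}z_{it}&&\text{(concavity)}\\
        &\ge(1-\varepsilon)\sum_iF'(w_{it})v_{it}x_{it}^*&&\text{(first-order optimality)}\\
        &\ge(1-\varepsilon)\sum_iF'(w_i)v_{it}x_{it}^*~.&&\text{($w_{it}\le w_i$)}
    \end{align*}
    Summing over the items and applying $a\ge1+\ln a$ to each agent's term:
    \begin{align*}
        \sum_i\big(\ln\phi(b)-\ln\phi(w_i)\big)
        &\ge\sum_i\frac{(1-\varepsilon)u_i^*}{(1+w_i/U)\,w_i\,\phi(w_i)}\\
        &\ge\sum_i\Big(1+\ln(1-\varepsilon)+\ln\frac{u_i^*}{w_i}-\ln\Big(1+\frac{w_i}U\Big)-\ln\phi(w_i)\Big)~.
    \end{align*}
    The terms $\ln\phi(w_i)$ cancel, and $\frac1N\sum_i\ln(1+w_i/U)\le\ln(1+\varepsilon)$ by concavity.
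    We conclude that:
    \[
        \frac1N\sum_i\ln\frac{u_i^*}{u_i}\le\frac1N\sum_i\ln\frac{u_i^*}{w_i}\le\ln\frac{(1+\varepsilon)\,\phi(b)}{e(1-\varepsilon)}~.
    \]
    Finally, $\phi(b)=\ln(1+\lambda K/\varepsilon^2)$, and $\frac{1+\varepsilon}{1-\varepsilon}\le1+4\varepsilon$ since $\varepsilon\le\frac12$.
\end{proof}

\section{Lower Bounds}
\label{sec:lower}

Both of our lower bounds come from one family of instances.
It consists of disjoint triangular blocks, followed by an item that evens out the monopolist utilities.
Triangular blocks and closing items also appear in the constructions of~\cite{BGGJ22,HLSW23,HLSW25}.
In~\cite{HLSW23}, the values in a block of $n$ agents grow by a factor $n^2$ per item, which costs a doubly logarithmic factor in the bound.
We let them grow by a constant factor or less; see Table~\ref{tab:block}.

\begin{table}[t]
    \centering
    \caption{The values in a block of $m$ agents, where $q=e^{L/m}$. The agents are numbered in the order in which they retire.}
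    \label{tab:block}
    \begin{tabular}{cccccc}
        \toprule
        Item & Agent $1$ & Agent $2$ & Agent $3$ & $\cdots$ & Agent $m$ \\
        \midrule
        $1$ & $q$ & $q$ & $q$ & $\cdots$ & $q$ \\
        $2$ & $0$ & $q^2$ & $q^2$ & $\cdots$ & $q^2$ \\
        $\vdots$ & & & & $\ddots$ & $\vdots$ \\
        $m$ & $0$ & $0$ & $0$ & $\cdots$ & $q^m$ \\
        \bottomrule
    \end{tabular}
\end{table}

\begin{lemma}
    \label{lem:hard}
    Fix integers $1\le n\le N$ and reals $L>0$ and $\lambda\ge1$, and let $M=2ne^L$.
    For every online algorithm, even one that knows these numbers, there is an instance with $N$ agents and $N+1$ items such that:
    \begin{enumerate}
        \item[(a)] $M/\lambda\le V_i\le M$ for every agent $i$;
        \item[(b)] $\mu^*\le2nM$;
        \item[(c)] the ratio of the optimal Nash welfare to the algorithm's is at least
        \[
            \frac{n(1-e^{-L/n})}{e}\cdot\Big(1+\frac{2nM}{\lambda N}\Big)^{-1}~.
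        \]
    \end{enumerate}
\end{lemma}

\begin{proof}
    We may assume that the algorithm is deterministic.
    All items have unit supply.
    Partition the agents into blocks with at least $n$ and fewer than $2n$ agents each, and process the blocks one after another.

    In a block of $m$ agents, let $q=e^{L/m}$, and call all its agents active at first.
    For $t=1,\dots,m$, release an item of value $q^t$ to the $m-t+1$ active agents of the block, and of value $0$ to everyone else.
    After the item is allocated, retire an active agent with the smallest current utility.

    Let $V_i'$ be agent $i$'s total value for these $N$ items, so that $V_i'\le me^L\le M$.
    The last item has value $\max\{0,M/\lambda-V_i'\}$ to agent $i$.
    Then $V_i=\max\{V_i',M/\lambda\}$, which proves (a).

    The first item of a block is valued by fewer than $2n$ agents, and is worth more than $1$ to every agent in the block.
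    By Lemma~\ref{lem:proportional}, $u_i^*\ge1/(2n)$ for every $i$.
    Since also $u_i^*\le M$, we get (b).

    For (c), let $i$ be the $t$-th agent to retire in a block of size $m$.
    When it retires, the active agents have total utility at most $q+\dots+q^t\le q^t/(1-1/q)$.
    Its utility from all items but the last is therefore at most:
    \[
        a_i=\frac{q^t}{(1-1/q)(m-t+1)}~.
    \]
    Note that $a_i\ge1/(2n)$.
    Let $f_i$ be its utility from the last item.
    We have $\sum_if_i\le M/\lambda$, so by the AM-GM inequality:
    \begin{equation}
        \label{eqn:last-item}
        \bigg(\prod_{i=1}^N\frac{u_i}{a_i}\bigg)^{1/N}\le\frac1N\sum_{i=1}^N\Big(1+\frac{f_i}{a_i}\Big)\le1+\frac{2nM}{\lambda N}~.
    \end{equation}

    Offline, we can give the $t$-th item of each block to its $t$-th retiring agent $i$, who gets utility $\tilde u_i=q^t$.
    Within a block of size $m$, the geometric mean of $\tilde u_i/a_i$ is:
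    \[
        (1-1/q)\,(m!)^{1/m}\ge\frac{m(1-e^{-L/m})}{e}\ge\frac{n(1-e^{-L/n})}{e}~.
    \]
    Here we used $m!\ge(m/e)^m$ and the fact that $(1-e^{-a})/a$ is decreasing for $a>0$.
    The same bound then holds for the geometric mean over all agents.
    Combining it with Eqn.~\eqref{eqn:last-item} proves (c).
\end{proof}

A constant growth factor shows that Window Greedy is optimal up to a constant.

\begin{theorem}
    \label{thm:lower}
    For every $N\ge1$ and all $\lambda,\mu\ge1$, every online algorithm has competitive ratio
    \[
        \Omega\big(\min\{N,\ \log2\mu,\ \log2\lambda N\}\big)
    \]
    on the $N$-agent instances that are both $\lambda$-balanced and $\mu$-impartial, even if it knows $\lambda$ and $\mu$.
\end{theorem}

\begin{proof}
    Let $n=\lfloor\frac13\min\{N,\ln\mu,\ln\lambda N\}\rfloor$.
    If $n=0$, the claimed bound is a constant, and it holds because the ratio is at least $1$ on a single item that all agents value equally.

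    Otherwise, apply Lemma~\ref{lem:hard} with $L=n$.
    Since $2n\le e^n$, we have:
    \[
        2nM=4n^2e^n\le e^{3n}\le\min\{\mu,\lambda N\}~.
    \]
    The instance is thus $\lambda$-balanced and $\mu$-impartial, and the ratio is at least $\frac{(1-1/e)\,n}{2e}\ge\frac n9$.
\end{proof}

A growth factor close to $1$ shows that Log-Log Greedy has the optimal leading constant.

\begin{theorem}
    \label{thm:lower-predictions}
    Let $H=\ln(\alpha\beta N)$.
    Every online algorithm with $(\alpha,\beta)$-approximate predictions, even one that knows $\alpha$ and $\beta$, has competitive ratio at least:
    \[
        \frac He\Big(1-\frac H{2N}\Big)-O\big(\ln(2+H)\big)~.
    \]
\end{theorem}

\begin{proof}
    The claim is trivial for bounded $H$, so assume that $H\ge20$.
    Apply Lemma~\ref{lem:hard} with:
    \[
        \lambda=\alpha\beta~,\qquad L=H-6\ln H>0~,\qquad n=\min\{N,\lceil H^2\rceil\}~.
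    \]
    Announce the predictions $\tilde V_i=M/\beta$ at the start.
    They are $(\alpha,\beta)$-approximate by Lemma~\ref{lem:hard}(a).

    Since $n\le2H^2$, we have $\frac{2nM}{\lambda N}=4n^2e^{L-H}\le16/H^2$.
    Moreover:
    \[
        H\ge n(1-e^{-L/n})\ge L-\frac{L^2}{2n}\ge H-6\ln H-\frac{H^2}{2N}-\frac12~.
    \]
    Dividing $n(1-e^{-L/n})$ by $1+16/H^2$ reduces it by at most $16/H$.
    The theorem now follows from Lemma~\ref{lem:hard}(c).
\end{proof}

Theorems~\ref{thm:loglog} and~\ref{thm:lower-predictions} together give the optimal ratio $(\frac1e+o(1))\ln(\alpha\beta N)$ when $N\to\infty$ and $\ln(\alpha\beta)=o(N)$.
For exact predictions, they give $\frac1e\ln N\pm O(\log\log N)$.
The hard instances have $T=N+1$ items, so the constant $\frac1e$ is also optimal when the ratio is expressed as a function of a known $T$.

\section{Conclusion}

We have determined the optimal competitive ratio for balanced and impartial instances up to a constant factor, with one algorithm that needs no advance information beyond the number of agents.
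For predictions with known error bounds, we have determined the leading constant as well.
The constant in Theorem~\ref{thm:main} is large, and we have not tried to optimize it.
The optimal leading constant without predictions remains open, as does the question of whether it is larger than $\frac1e$.

\end{document}
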